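\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{n+1}_+}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hardy-Sobolev equations on bounded domains]{Positive solutions of Hardy-Sobolev equations with distance to the boundary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\ \
We prove that the Euler-Lagrange equation of the critical Hardy-Sobolev inequality with distance to the boundary weight has infinitely many positive solutions on every bounded $C^2$ domain. This holds in all dimensions, for all exponents strictly between those of Hardy and Sobolev. We also answer a question of Wang and Zhu on non-convex domains, and disprove their conjecture on the existence of extremal functions.

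\section{\textbf{Introduction}}

\subsection{A brief review on the Sobolev and Hardy endpoints}

Let $\Omega\subset\R^{n+1}$ be a bounded domain, and let $\delta=\delta_\Omega=\dist(\cdot,\R^{n+1}\setminus\Omega)$. For $n\ge2$, the Sobolev inequality leads to the Dirichlet problem for $-\Delta u=u^{\frac{n+3}{n-1}}$, whose solvability depends on the shape of $\Omega$. There is no positive solution on a star-shaped domain (Pohozaev \cite{Po}), and there is one if $\Omega$ has nontrivial reduced homology mod $2$ (Bahri and Coron \cite{BC}). Geometry also decides the existence of extremal functions for the Hardy inequality
\begin{equation}\label{hardy}
\int_\Omega\frac{u^2}{\delta^2}\,dx\le C\int_\Omega|\nabla u|^2dx,\quad\forall u\in W^{1,2}_0(\Omega).
\end{equation}
Marcus, Mizel and Pinchover \cite{MMP} showed that on a $C^2$ domain they exist exactly when the sharp constant is worse than that of the half space. This never happens on a convex domain.

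The inequalities between these two endpoints were studied by Chen and Li \cite{CL} and by Wang and Zhu \cite{WZ}. Let
\begin{equation}\label{beta}
\begin{cases}
0<\beta<\frac{2(n+1)}{n-1},&\text{if }n\ge2,\\
\beta>0,&\text{if }n=1,
\end{cases}
\qquad q=2+\frac{2\beta}{n+1},\quad s=2-\frac{n-1}{n+1}\beta,
\end{equation}
and define
\[
J_\Omega[u]=\frac{\int_\Omega|\nabla u|^2dx}{\big(\int_\Omega\delta^{-s}|u|^qdx\big)^{2/q}},\qquad
\mu_{n+1,\beta}(\Omega)=\inf_{u\in C_0^\infty(\Omega)\setminus\{0\}}J_\Omega[u].
\]
The value on $\Rp=\{(y,t):y\in\R^n,\ t>0\}$ is denoted by $\mu^*_{n+1,\beta}$. On a bounded $C^1$ domain $0<\mu_{n+1,\beta}(\Omega)\le\mu^*_{n+1,\beta}$, and the infimum is achieved if the second inequality is strict \cite{CL,WZ}.

\subsection{Positive solutions on bounded domains}

The Euler-Lagrange equation of $J_\Omega$ is
\begin{equation}\label{EL}
\begin{cases}
-\Delta u=\delta^{-s}u^{q-1},\quad u>0,&\text{in }\Omega,\\
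u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
understood weakly in $W^{1,2}_0(\Omega)$. The exponent is critical, and compactness may be lost at any point of $\partial\Omega$.

Sun and Wang \cite{SW} proved that $\mu_{n+1,\beta}(\Omega)<\mu^*_{n+1,\beta}$ if the mean curvature of $\partial\Omega$ is negative somewhere. For $\beta=1$ and $n\ge17$, a non-umbilic point of zero mean curvature is enough. In these cases minimization solves \eqref{EL}. They also showed that there is no minimizer on a bounded convex planar domain, or on a domain $C^2$ close to a ball. On the ball itself there is a radial solution of higher energy \cite{SEF,CWZ}. The solvability of \eqref{EL} on a general domain is listed as open in \cite{SW}.

Our main result shows that, unlike at the two endpoints, the shape of the domain is never an obstruction.

\begin{theorem}\label{thm1}
Let $n\ge1$, let $\beta$ satisfy \eqref{beta}, and let $\Omega\subset\R^{n+1}$ be any bounded domain with $C^2$ boundary. Then \eqref{EL} has infinitely many solutions. More precisely, put $b=(\mu^*_{n+1,\beta})^{q/(q-2)}$. For every $\theta\in(0,1)$ there is a solution $u$ such that the fractional part of $b^{-1}\int_\Omega|\nabla u|^2dx$ lies in $(0,\theta]$.
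\end{theorem}

Here is the idea. Every boundary bubble carries the energy $b$, so a min-max level that is not a multiple of $b$ produces a solution. A bubble of size $\e$ at a point of positive mean curvature costs an extra amount of order $\e$. This creates a barrier just above the level $kb$. If $k$ bubbles lie on a curve of bounded length, they already interact strongly when $\e$ is a small multiple of $1/k$, and the barrier is crossed at the small cost $k\e$. Bubbles spread over the whole boundary would have to be much larger. We therefore sweep out $\partial\Omega$ by curves and keep all $k$ bubbles on the same curve. When $k$ is a power of $2$, this thin family still links the barrier.

Several ingredients come from earlier work. Formal barycenters of bubbles, and the use of their interaction for large $k$, are due to Bahri and Coron \cite{BC}. For closed manifolds see Bahri and Brezis \cite{BB} and the recent preprint of Chen and Ma \cite{CM}. Solutions with many bubbles along a circle were constructed for other critical equations, under symmetry assumptions, by Wei and Yan \cite{WY} and by Chen, Wei and Yan \cite{CWY}. The parity argument with a binary tree is modeled on the Borsuk-Ulam type lemma in Gromov's waist theorem \cite{Gr}.

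\subsection{Sharp constant and extremal functions}

Two problems on bounded $C^1$ domains were posed in \cite{WZ}. The first asks whether $\mu_{n+1,\beta}(\Omega)<\mu^*_{n+1,\beta}$ for every non-convex $\Omega$. The second is the conjecture that, as for the Hardy inequality, $\mu_{n+1,\beta}(\Omega)$ can be achieved only when it is smaller than $\mu^*_{n+1,\beta}$. Both statements are true for planar $C^2$ domains \cite{SW}. The boundary estimate behind Theorem \ref{thm1} shows that neither is true in general.

\begin{theorem}\label{thm2}
Let $n\ge2$ and let $\beta$ satisfy \eqref{beta}. There is a smooth bounded non-convex domain $\Omega\subset\R^{n+1}$ such that $\mu_{n+1,\beta}(\Omega)=\mu^*_{n+1,\beta}$ and this constant is not achieved.
\end{theorem}

\begin{theorem}\label{thm3}
Let $n\ge7$ and $\beta=1$. There is an ellipsoid $\Omega\subset\R^{n+1}$ such that $\mu_{n+1,\beta}(\Omega)=\mu^*_{n+1,\beta}$ and this constant is achieved in $W^{1,2}_0(\Omega)$.
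\end{theorem}

We do not determine all pairs $(n,\beta)$ for which the conjecture fails; see Remark \ref{rem}. Nor do we prove that the energies of the solutions in Theorem \ref{thm1} are unbounded.

Section 2 analyzes concentration at the boundary. Section 3 contains the proof of Theorem \ref{thm1}. The domains in Theorems \ref{thm2} and \ref{thm3} are constructed in Section 4.

\section{Concentration at the boundary}

From now on $\beta$ satisfies \eqref{beta}. We write $\mu(\Omega)$ and $\mu^*$ for the two constants, and
\[
dm=\delta^{-s}dx,\qquad\|u\|^2=\int|\nabla u|^2dx,\qquad\|u\|_q^q=\int|u|^qdm .
\]
The same notation is used on $\Rp$, where $\delta=t$. Let $\D$ be the completion of $C_0^\infty(\Rp)$ under $\|\cdot\|$. Note that $s>0$, that $n+1-s=q(n-1)/2$, and that $q$ is below the Sobolev exponent.

\subsection{Preliminaries}

We use the following known results.

\begin{theorem}\label{known}
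(1) (\cite[Theorem 1.6]{DSWZ}, \cite[Section 2]{WZ}, \cite[Section 2]{SW}) The constant $\mu^*$ is achieved in $\D$. There is a positive function $U=U(|y|,t)$ such that the nontrivial nonnegative solutions in $\D$ of $-\Delta v=t^{-s}v^{q-1}$ are exactly $\e^{-\frac{n-1}2}U(\frac{y-y_0}\e,\frac t\e)$, with $\e>0$ and $y_0\in\R^n$. In particular $U$ is an extremal function and $\|U\|^2=b$. Moreover, for $\xi=(y,t)$,
\begin{equation}\label{decay}
t^{-1}U(\xi)+|\nabla U(\xi)|\le C(1+|\xi|)^{-n-1}.
\end{equation}

(2) (\cite{WZ}) Let $\Omega$ be a bounded $C^1$ domain. For every $\varepsilon>0$,
\begin{equation}\label{eps}
\mu^*\|u\|_q^2\le(1+\varepsilon)\|u\|^2+C_\varepsilon\int_\Omega u^2dx,\quad\forall u\in W_0^{1,2}(\Omega).
\end{equation}
One has $0<\mu(\Omega)\le\mu^*$, and $\mu(\Omega)$ is achieved if $\mu(\Omega)<\mu^*$. For a ball, $\mu(\Omega)=\mu^*$ and it is not achieved.
\end{theorem}

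Directly from the definition,
\begin{equation}\label{usc}
\limsup\mu(\Omega_j)\le\mu(\Omega)\quad\text{if }\delta_{\Omega_j}\to\delta_\Omega\text{ locally uniformly}.
\end{equation}

For $\rho>0$, let $\mathcal A_\rho$ be the class of $C^2$ domains in $B_{1/\rho}(0)$ having interior and exterior tangent balls of radius $\rho$ at every boundary point. Every bounded $C^2$ domain lies in such a class. The constants in this subsection are uniform on $\mathcal A_\rho$. This is the case for \eqref{hardy}, by \cite{An}.

Given $z\in\partial\Omega$, choose orthonormal coordinates centered at $z$ in which $\Omega$ lies locally above the graph of a function $\varphi_z(y)$, with $\varphi_z(0)=0$ and $\nabla\varphi_z(0)=0$. Then $|D^2\varphi_z|\le C$. The mean curvature at $z$ is $\Delta\varphi_z(0)$, so it is positive for a ball. With $\mathbf n$ the inner unit normal, the Fermi chart
\[
\Psi_z(\xi)=(y,\varphi_z(y))+t\,\mathbf n(y),\qquad \xi=(y,t)\in\overline{\Rp},\quad|\xi|<r_1,
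\]
satisfies $\delta(\Psi_z(\xi))=t$ and $\frac12|\xi|\le|\Psi_z(\xi)-z|\le2|\xi|$ if $r_1$ is small. In this chart the Euclidean metric is $dt^2+g$, where
\begin{equation}\label{metric}
g=I-2tD^2\varphi_z(y)+O(|\xi|^2).
\end{equation}
After decreasing $r_1$ we also have, for $0<r\le r_1$,
\begin{equation}\label{point}
\int_{B_r(z)}\frac{u^2}{|x-z|^2}dx\le\frac87\int_{B_r(z)}|\nabla u|^2dx,\quad\forall u\in W^{1,2}_0(\Omega).
\end{equation}
Indeed, $\Omega$ meets each small sphere about $z$ inside a cap that is close to a hemisphere, and the first Dirichlet eigenvalue of the unit hemisphere is $n\ge1$.

Fix a radial cut-off function $\eta\in C_0^\infty(B_{r_1})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{r_1/2}$. Define
\begin{align*}
(R_{z,\e}u)(\xi)&=\e^{\frac{n-1}2}\eta(\e\xi)\,u(\Psi_z(\e\xi)),\\
(T_{z,\e}f)(\Psi_z(\xi))&=\e^{-\frac{n-1}2}\eta(\xi)f(\xi/\e),
\end{align*}
both extended by zero. By Hardy's inequality, $R_{z,\e}:W_0^{1,2}(\Omega)\to\D$ and $T_{z,\e}:\D\to W_0^{1,2}(\Omega)$ are uniformly bounded.

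On each ball $K_x=B_{\delta(x)/2}(x)$, the scaled Sobolev inequality reads
\[
\Big(\int_{K_x}|u|^qdm\Big)^{2/q}\le C\int_{K_x}(|\nabla u|^2+\delta^{-2}u^2).
\]
Summing over a covering by such balls with bounded overlap and using \eqref{hardy}, we get $\|u\|_q\le C\|u\|$ and
\begin{equation}\label{whitney}
\|u\|_q^q\le C\|u\|^2\sup_{x\in\Omega}\Big(\int_{K_x}|u|^qdm\Big)^{1-2/q}.
\end{equation}

\begin{lemma}\label{profile}
Let $\Omega_j\in\mathcal A_\rho$ and $u_j\in W_0^{1,2}(\Omega_j)$. Assume that $\|u_j\|\le C$, $u_j\to0$ in $L^2(dx)$ and $\|(u_j)_+\|_q\ge c>0$. Along a subsequence there are $z_j\in\partial\Omega_j$ and $\e_j\to0$ such that $\dist(z_j,\supp u_j)\le2\e_j$ and $R_{z_j,\e_j}u_j\rightharpoonup v$ in $\D$, with $v_+\ne0$.
\end{lemma}

\begin{proof}
By \eqref{whitney} there are points $x_j$ with $\int_{K_{x_j}}(u_j)_+^qdm\ge c'>0$. Since $u_j\to0$ in $L^q(dx)$ by interpolation, $\e_j:=\delta(x_j)\to0$. Let $z_j$ be the boundary point nearest to $x_j$. After rescaling, the balls $K_{x_j}$ lie in a fixed compact subset of $\Rp$. On such a set the weak convergence is strong in $L^q$, so $v_+\neq0$.
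\end{proof}

\subsection{Palais-Smale sequences}

The next statement is of the type introduced by Struwe \cite{St}. For $n\ge2$ see also \cite{CL}. Put $\mathcal R(u)=-\Delta u-\delta^{-s}u_+^{q-1}\in W^{-1,2}(\Omega)$.

\begin{proposition}\label{PS}
Let $\Omega$ be a bounded $C^2$ domain. If $u_j$ is bounded in $W_0^{1,2}(\Omega)$ and $\mathcal R(u_j)\to0$, then along a subsequence $\|u_j\|^2\to\|u\|^2+lb$, where $l\ge0$ is an integer and $u$ is either $0$ or a solution of \eqref{EL}.
\end{proposition}

\begin{proof}
We begin with a splitting property. Let $f_j,g_j$ be bounded in $W^{1,2}_0(\Omega)$. Suppose that for each $\varepsilon>0$ there are sets $K_j$ such that $f_j-g_j\to0$ in $L^q(K_j,m)$ and $\|g_j\|_{L^q(\Omega\setminus K_j,m)}\le\varepsilon$. Then
\begin{equation}\label{split}
\mathcal R(f_j)-\mathcal R(g_j)-\mathcal R(f_j-g_j)\to0 .
\end{equation}
To see this, use H\"older's inequality and $|a_+^{q-1}-c_+^{q-1}|\le C(|a|+|c|)^{q-2}|a-c|$, with $(a,c)=(f_j,g_j)$ on $K_j$ and $(a,c)=(f_j,f_j-g_j)$ off $K_j$.

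Let $u_j\rightharpoonup u$. Then $\mathcal R(u)=0$, so $u=0$ or $u>0$ by the maximum principle. By \eqref{split}, with $K_j$ a fixed compact subset of $\Omega$, the sequence $f_j=u_j-u$ satisfies
\begin{equation}\label{null}
f_j\rightharpoonup0,\qquad\mathcal R(f_j)\to0 .
\end{equation}
Also $\|u_j\|^2=\|u\|^2+\|f_j\|^2+o(1)$. It now suffices to prove the following: if \eqref{null} holds and $\lim\|f_j\|>0$, then along a subsequence there is another sequence satisfying \eqref{null} whose squared norm is $\|f_j\|^2-b+o(1)$. This step can be repeated only finitely many times.

Since $\|(f_j)_+\|_q^q=\|f_j\|^2+o(1)$, Lemma \ref{profile} applies to $f_j$. Write $R_j,T_j$ for the corresponding maps. By \eqref{metric}, the limit $v$ solves $-\Delta v=t^{-s}v_+^{q-1}$. Hence $v>0$ and $\|v\|^2=b$ by Theorem \ref{known}. For $f\in C_0^\infty(\Rp)$, \eqref{metric} gives
\begin{gather*}
T_jf\rightharpoonup0,\qquad\|T_jf\|\to\|f\|,\qquad\int\nabla f_j\nabla T_jf\to\int\nabla v\nabla f,\\
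\langle\mathcal R(T_jf),\phi\rangle=\int_{\Rp}\big(\nabla f\nabla R_j\phi-t^{-s}f_+^{q-1}R_j\phi\big)+o(1),
\end{gather*}
the last uniformly for $\|\phi\|\le1$. Since $R_j$ and $T_j$ are uniformly bounded, these relations extend by density to $f=v$. Thus $\mathcal R(T_jv)\to0$ and $\|f_j-T_jv\|^2=\|f_j\|^2-b+o(1)$. Finally apply \eqref{split} with $g_j=T_jv$ and $K_j=\Psi_{z_j}(\e_jK)$, where $K\subset\Rp$ is a large compact set. It shows that $f_j-T_jv$ satisfies \eqref{null}.
\end{proof}

\subsection{The effect of the mean curvature}

Sun and Wang \cite{SW} computed the first order effect of the mean curvature on a transplanted copy of $U$. We need the matching lower bound for concentrating subsolutions.

\begin{proposition}\label{blow}
Let $\Omega_j\in\mathcal A_\rho$ and $0\le c_j\to0$. Let $0\le u_j\in W^{1,2}_0(\Omega_j)$ satisfy $\|u_j\|_q=1$, $u_j\to0$ in $L^2(dx)$, and
\begin{equation}\label{sub}
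-\Delta u_j\le c_j\delta^{-1}u_j+\mu^*\delta^{-s}u_j^{q-1}\quad\text{weakly in }\Omega_j.
\end{equation}
Let $z_j,\e_j$ be given by Lemma \ref{profile}. If $D^2\varphi_{z_j}(\e_jy)$ converges for a.e. $y\in\R^n$ to a constant matrix $h$, then $\tr h\le0$.
\end{proposition}

\begin{proof}
Testing \eqref{sub} with $u_j$ gives
\begin{equation}\label{upper}
\|u_j\|^2\le\mu^*+c_j\int\delta^{-1}u_j^2dx .
\end{equation}
So $\|u_j\|$ is bounded by \eqref{hardy}, and Lemma \ref{profile} does apply. Write $\e=\e_j$, $d=|x-z_j|$ and $v_j=R_{z_j,\e}u_j\rightharpoonup v$.

\emph{Step 1. The limit.} We have $v\ge0$, $0<\|v\|_q\le1$ and $-\Delta v\le\mu^*t^{-s}v^{q-1}$. Hence $\mu^*\|v\|_q^2\le\|v\|^2\le\mu^*\|v\|_q^q$. It follows that $\|v\|_q=1$ and that $v$ is an extremal function. So $-\Delta v=\mu^*t^{-s}v^{q-1}$, and $v$ is a multiple of a translated and dilated copy of $U$. Since no mass is lost in the limit,
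\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{j\to\infty}\int_{d>R\e}u_j^qdm=0 .
\end{equation}

\emph{Step 2. Decay.} Let $\omega=\big(\e^{-1}\min\{\max\{d,R\e\},r_1\}\big)^{3/4}$. Then $|\nabla\omega|\le\frac34\omega/d$, and $\nabla\omega=0$ outside $B_{r_1}(z_j)$. Test \eqref{sub} with $\omega^2u_j$, and use \eqref{hardy}, \eqref{point} and H\"older's inequality:
\begin{align*}
\|\omega u_j\|^2&\le\int|\nabla\omega|^2u_j^2+c_j\int\delta^{-1}\omega^2u_j^2+\mu^*\int\omega^2u_j^qdm\\
&\le\Big[\frac9{14}+Cc_j+C\Big(\int_{d>R\e}u_j^qdm\Big)^{1-2/q}\Big]\|\omega u_j\|^2+\mu^*R^{3/2}.
\end{align*}
By \eqref{tight} we can fix $R$ so that $\|\omega u_j\|$ is bounded. Therefore
\begin{equation}\label{weighted}
\int\omega^2\big(|\nabla u_j|^2+\delta^{-2}u_j^2+\delta^{-s}u_j^q\big)dx\le C .
\end{equation}
This has three consequences. First, $\int\delta^{-1}u_j^2\le C\e$, because $\delta\le d\le C\e\omega^2$. Second, multiplying $u_j$ by the cut-off $\eta$ changes $\|u_j\|^2$ and $\|u_j\|_q^q$ by $O(\e^{3/2})$. Third,
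\begin{equation}\label{moment}
\int_{\Rp}(1+|\xi|)^{3/2}\big(|\nabla v_j|^2+t^{-s}v_j^q\big)d\xi\le C .
\end{equation}

\emph{Step 3. Expansion.} Put $h_j(y)=D^2\varphi_{z_j}(\e y)$. On the support of $v_j$ we have $\e^2|\xi|^2\le C\e^{3/2}|\xi|^{3/2}$. So \eqref{metric} and \eqref{moment} give
\begin{align*}
\|u_j\|^2&=\|v_j\|^2+\e\int t\big(2h_j(\nabla_yv_j,\nabla_yv_j)-\tr h_j|\nabla v_j|^2\big)+O(\e^{3/2}),\\
1&=\|v_j\|_q^q-\e\int\tr h_j\,t^{1-s}v_j^q+O(\e^{3/2}).
\end{align*}
By \eqref{upper}, $\limsup\|v_j\|^2\le\mu^*=\|v\|^2$, so $v_j\to v$ strongly. By \eqref{moment} we may then pass to the limit in the two integrals. Set
\[
I_1=\int t\,v_t^2,\qquad I_2=\int t|\nabla_yv|^2,\qquad I_3=\mu^*\int t^{1-s}v^q .
\]
Using $\|v_j\|^2\ge\mu^*\|v_j\|_q^2$ and the radial symmetry of $v$ about some $y_0\in\R^n$, we obtain
\[
\|u_j\|^2\ge\mu^*+\e\tr h\Big(\frac2qI_3+\frac2nI_2-I_1-I_2\Big)+o(\e).
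\]
Multiply the equation of $v$ by $tv$ and by $t^2v_t$, and integrate by parts. There are no boundary terms, by \eqref{decay}. We get
\[
I_1+I_2=I_3,\qquad I_2-I_1=\frac{2-s}qI_3 .
\]
Since $q+2-s-n(q-2)=s$, the expression in parentheses equals $sI_3/(nq)>0$. On the other hand, $\|u_j\|^2\le\mu^*+o(\e)$ by \eqref{upper} and Step 2. Hence $\tr h\le0$.
\end{proof}

\begin{corollary}\label{local}
Let $\Omega$ be a bounded $C^2$ domain whose mean curvature is positive at $x_0\in\partial\Omega$. There are $r_0,c_0>0$ such that
\begin{equation}\label{improved}
\|u\|^2\ge\mu^*\|u\|_q^2+c_0\int_\Omega\frac{u^2}\delta dx,\quad\forall u\in W_0^{1,2}(\Omega\cap B_{r_0}(x_0)).
\end{equation}
\end{corollary}

\begin{proof}
Suppose not, and put $D_j=\Omega\cap B_{1/j}(x_0)$. For large $j$,
\[
0<\mu_j:=\inf\Big\{\|u\|^2-\frac1j\int\frac{u^2}\delta:\ u\in W^{1,2}_0(D_j),\ \|u\|_q=1\Big\}<\mu^*.
\]
This infimum is achieved. Indeed, $\int u^2/\delta$ is weakly continuous by \eqref{hardy} and Rellich's theorem. If a nonnegative minimizing sequence has weak limit $u_j$ and $a=\|u_j\|_q^q$, then the Brezis-Lieb lemma \cite{BL} and \eqref{eps} give $\mu_j\ge\mu_ja^{2/q}+\mu^*(1-a)^{2/q}$. This forces $a=1$.

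The extension of $u_j$ by zero satisfies \eqref{sub} in $\Omega$ with $c_j=1/j$. To see this, test its equation with $\phi\min\{1,u_j/\varepsilon\}$, where $0\le\phi\in C_0^\infty(\Omega)$, and let $\varepsilon\to0$. Also $u_j\to0$ in $L^2$, since $\|u_j\|$ is bounded and $D_j$ shrinks to $x_0$. The points $z_j$ in Proposition \ref{blow} tend to $x_0$. Along a subsequence, $D^2\varphi_{z_j}(\e_jy)$ tends to the second fundamental form at $x_0$, whose trace is positive. This is a contradiction.
\end{proof}

\begin{corollary}\label{closed}
Let $\Omega_j,\Omega\in\mathcal A_\rho$, with $\delta_{\Omega_j}\to\delta_\Omega$ uniformly. Assume that
\begin{itemize}
\item[(H)] along any subsequence, and for any $z_j\in\partial\Omega_j$ and $\e_j\to0$, a further subsequence of $D^2\varphi_{z_j}(\e_jy)$ converges a.e. to a constant matrix with positive trace.
\end{itemize}
If every $\mu(\Omega_j)$ is achieved, then $\mu(\Omega)$ is achieved.
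\end{corollary}

\begin{proof}
Let $u_j\ge0$ be minimizers with $\|u_j\|_q=1$. Along a subsequence, $u_j\rightharpoonup u$ in $W^{1,2}(\R^{n+1})$ and $\mu(\Omega_j)\to\mu_\infty$, where $\mu_\infty\le\mu(\Omega)$ by \eqref{usc}. Since $\mu(\Omega_j)\le\mu^*$, \eqref{sub} holds with $c_j=0$. So Proposition \ref{blow} and (H) exclude $u=0$. By \eqref{hardy}, $u$ vanishes a.e. outside $\Omega$, and thus $u\in W_0^{1,2}(\Omega)$. It solves $-\Delta u=\mu_\infty\delta^{-s}u^{q-1}$, and $\|u\|_q\le1$. Hence $J_\Omega[u]=\mu_\infty\|u\|_q^{q-2}\le\mu(\Omega)$.
\end{proof}

Condition (H) holds in particular if $\Omega_j\to\Omega$ in $C^2$ and $\partial\Omega$ has positive mean curvature everywhere.

\section{Positive solutions on bounded domains}

In this section $\Omega$ is a fixed bounded $C^2$ domain. Let $x_0\in\partial\Omega$ be a point farthest from the origin. The mean curvature is positive there, and we fix $r_0,c_0$ as in Corollary \ref{local}. For $u\in W_0^{1,2}(\Omega)$ with $u_+\ne0$, define
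\[
\E(u)=\Big(\frac{\|u\|^2}{\mu^*\|u_+\|_q^2}\Big)^{\frac q{q-2}},\qquad d\nu_u=\frac{u_+^q\,dm}{\|u_+\|_q^q}.
\]
Thus $\nu_u$ is a probability measure on $\overline\Omega$. The unit point mass at $z$ is denoted by $[z]$.

\subsection{Bubbles along curves}

We first sweep out the boundary. When $n=1$, the map $\pi$ below is constant.

\begin{lemma}\label{sweep}
There are a continuous map $\pi:\partial\Omega\to\R^{n-1}$ and a constant $A_0$ with the following properties.

(1) For large $k$, any $k$ points in one fiber of $\pi$ contain at least $k/4$ disjoint pairs, each at distance at most $A_0/k$.

(2) There are a relatively open set $\mathcal U\subset\partial\Omega\cap B_{r_0/2}(x_0)$ and a continuous map $\zeta:\overline\Omega\to\R^n$ such that $\zeta|_{\mathcal U}$ is a $C^1$ chart onto the unit ball, and $\pi=(\zeta_1,\dots,\zeta_{n-1})$ on $\mathcal U$.
\end{lemma}

\begin{proof}
Take a $C^1$ triangulation of $\partial\Omega$ \cite{Wh}. Send its vertices to points in general position in $\R^{n-1}$, and extend affinely on each simplex. The resulting map $\pi$ has rank $n-1$ on every $n$-simplex. So each fiber is a union of at most $M$ arcs of length at most $L$, with $M,L$ independent of the fiber. For $k\ge4M$, cut the fiber into at most $k/2$ pieces of length at most $4ML/k$. Assign each of the $k$ points to one piece and pair them off within the pieces. At most $k/2$ points remain unpaired, which proves (1).

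For (2), take an open $n$-simplex that meets $B_{r_0/2}(x_0)$, and complete $\pi$ to affine coordinates $\zeta$ on it. After translating and dilating $\pi$ and $\zeta$, we may take for $\mathcal U$ a small coordinate ball. Then extend $\zeta$ from $\overline{\mathcal U}$ by Tietze's theorem.
\end{proof}

For $z\in\partial\Omega$ and small $\e>0$, put $w_{z,\e}=T_{z,\e}U/\|T_{z,\e}U\|_q$. Since $U$ and $\eta$ are radial in $y$, this function does not depend on the choice of frame at $z$. It depends continuously on $(z,\e)$ in $L^q(m)$, and $w_{z,\e}^q\,m\rightharpoonup[z]$ as $\e\to0$, uniformly in $z$. By \eqref{metric} and \eqref{decay}, there is $C_1$ such that
\begin{equation}\label{one}
\E(w_{z,\e})\le1+C_1\e .
\end{equation}
Moreover, for every $A>0$ there is $c(A)>0$ such that, for small $\e$,
\begin{equation}\label{overlap}
\int\min\{w_{z,\e},w_{z',\e}\}^qdm\ge c(A)\quad\text{if }|z-z'|\le A\e .
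\end{equation}
Indeed, on the ball of radius $\e/2$ about $z+\e\mathbf n$, both functions are bounded below by $\e^{-(n-1)/2}$ times a positive constant depending on $A$.

We replace $w=w_{z,\e}$ by the first eigenfunction $u_{z,\e}\in W_0^{1,2}(\Omega)$ of
\begin{equation}\label{eigen}
-\Delta u=\Lambda\,\delta^{-s}w^{q-2}u,\qquad u>0,\quad\|u\|_q=1 .
\end{equation}
This will let us estimate sums of bubbles with no loss in $k$. Since $w^{q-2}\in L^{q/(q-2)}(m)$, the form $\int w^{q-2}u^2dm$ is compact on $W^{1,2}_0(\Omega)$, and it depends continuously in norm on $(z,\e)$. The first eigenvalue is simple, so $u_{z,\e}$ is continuous in $(z,\e)$. Using $w$ as a test function gives $\Lambda\le\|w\|^2$.

The eigenfunctions concentrate as well. Let $z_j\to z$ and $\e_j\to0$, and write $u_j,w_j$ for the corresponding functions. By H\"older's inequality $\|u_j\|^2\le\Lambda\le C$. Testing \eqref{eigen} with functions in $C_0^\infty(\Omega)$ shows that $u_j\rightharpoonup0$. If $\chi$ is a Lipschitz function vanishing near $z$, testing with $\chi^2u_j$ gives
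\begin{equation}\label{conc}
\|\chi u_j\|^2\le C\|w_j\|_{L^q(\supp\chi,m)}^{q-2}+\int|\nabla\chi|^2u_j^2\to0 .
\end{equation}

Now define
\[
Y=\Big\{(\alpha,z)\in[0,1]^k\times(\partial\Omega)^k:\ \sum\alpha_j=1\Big\}.
\]
Let $Y^\circ\subset Y$ be the subset where all $\alpha_j>0$ and the $z_j$ are distinct. Let $Y_\pi\subset Y$ be the subset where $\pi(z_1)=\dots=\pi(z_k)$. Let $\Phi_\e(\alpha,z)$ be the function $\sum_j\alpha_j^{1/q}u_{z_j,\e}$, normalized so that $\|\Phi_\e\|=1$.

\begin{proposition}\label{up}
Let $\theta\in(0,1)$ and $\e_k=\theta/(C_1k)$. For large $k$ and $0<\e\le\e_k$:

(1) $\E(\Phi_\e)\le k(1+C_1\e)\le k+\theta$ on $Y$;

(2) $\E(\Phi_\e)<k$ on $Y\setminus Y^\circ$;

(3) $\E(\Phi_{\e_k})<k$ on $Y_\pi$.
\end{proposition}

\begin{proof}
Let $u=\sum\alpha_j^{1/q}u_{z_j,\e}$, and let $W$ be the pointwise maximum of the $w_{z_j,\e}$ with $\alpha_j>0$. Let $\bar\Lambda$ be the largest of the corresponding eigenvalues. By \eqref{eigen}, $-\Delta u\le\bar\Lambda\delta^{-s}W^{q-2}u$. Hence $\|u\|^2\le\bar\Lambda\|W\|_q^{q-2}\|u\|_q^2$, and \eqref{one} yields
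\[
\E(u)\le(1+C_1\e)\int W^qdm .
\]
Always $\int W^qdm\le k$, which is (1). Outside $Y^\circ$ we have $\int W^qdm\le k-1$, and $(k-1)(1+\theta/k)<k$. This is (2).

On $Y_\pi$, Lemma \ref{sweep} gives $k/4$ disjoint pairs at distance at most $A\e_k$, where $A=A_0C_1/\theta$ is independent of $k$. Apply $\max\{a,a'\}=a+a'-\min\{a,a'\}$ and \eqref{overlap} to each pair. We get $\E(u)\le(1+\theta/k)(k-c(A)k/4)$, which is less than $k$ for large $k$.
\end{proof}

\subsection{The energy barrier}

Fix $k=2^p$. We label $k$ points by the leaves $i=(i_1,\dots,i_p)\in\{\pm1\}^p$ of a binary tree. The internal nodes are the $k-1$ strings $v$ of length less than $p$, including the empty string. Let $\Gamma=(S^{n-1})^{k-1}$, with one factor for each internal node. For $\gamma=(\gamma_v)\in\Gamma$, define $x_i=x_i(\gamma)\in\mathcal U$ by
\begin{equation}\label{tree}
\zeta(x_i)=\sum_{l=1}^p3^{-l}\,i_l\,\gamma_{(i_1,\dots,i_{l-1})} .
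\end{equation}
If $i$ and $i'$ first differ at the place $l$, then $|\zeta(x_i)-\zeta(x_{i'})|\ge3^{-l}$. So we can choose $\ell\le r_1/2$ such that, for all $\gamma$, the balls $B_{3\ell}(x_i)$ are disjoint, lie in $B_{r_0}(x_0)$, and meet $\partial\Omega$ only in $\mathcal U$.

Write $d_i=|x-x_i|$ and $\phi_i=\min\{1,(3-d_i/\ell)_+\}$. We call a probability measure $\nu$ on $\overline\Omega$ \emph{balanced at} $\gamma$ if
\begin{equation}\label{balanced}
\int\phi_i\,d\nu\ \text{ is independent of }i,\qquad\int\phi_i\,(\zeta-\zeta(x_i))\,d\nu=0\ \text{ for all }i .
\end{equation}
For a number $\sigma\in(0,\ell)$ to be chosen, the \emph{spread} of $\nu$ is
\[
\Theta(\gamma,\nu)=\int\min\{1,\sigma^{-1}\min_id_i\}\,d\nu .
\]

\begin{lemma}\label{rigid}
If $\nu$ is supported on at most $k$ points of $\partial\Omega$, is balanced at $\gamma$, and $\Theta(\gamma,\nu)<1$, then $\nu=\frac1k\sum_i[x_i]$. In particular $\Theta(\gamma,\nu)=0$.
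\end{lemma}

\begin{proof}
Since $\Theta<1$, the common value of $\int\phi_id\nu$ is positive. So each ball $B_{3\ell}(x_i)$ contains exactly one atom. By the second condition in \eqref{balanced} this atom is $x_i$, and by the first the masses are equal.
\end{proof}

\begin{proposition}\label{low}
There are $\sigma\in(0,\ell)$, $\tau\in(0,1/k)$ and $c>0$ such that, whenever $\nu_u$ is balanced at some $\gamma\in\Gamma$:

(1) $\Theta(\gamma,\nu_u)\le\tau$ implies $\E(u)\ge k$;

(2) $\Theta(\gamma,\nu_u)=\tau$ implies $\E(u)\ge k+c$.
\end{proposition}

\begin{proof}
Replacing $u$ by a multiple of $u_+$, we may assume that $u\ge0$ and $\|u\|_q=1$.

\emph{Step 1. Localization.} For a small $\kappa\in(0,1/2)$, put
\[
f_i=\min\{1,((d_i/\ell)^{3/4}-\kappa)_+\},\qquad\sigma=\ell\kappa^{4/3}.
\]
Then $f_i=0$ for $d_i\le\sigma$ and $f_i=1$ for $d_i\ge2\ell$. On $B_{2\ell}(x_i)$ let
\[
\chi_i=\frac{1-f_i^2}{1+f_i^2},\qquad\chi_0=\frac{2f_i}{1+f_i^2}.
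\]
Extend $\chi_i$ by $0$ outside this ball, and extend $\chi_0$ by $1$ outside the union of the balls. Thus $\chi_0^2+\sum_i\chi_i^2=1$. Where $\nabla f_i\ne0$ we have $d_i\ge\sigma$ and
\[
|\nabla f_i|^2=\frac9{16}\frac{(f_i+\kappa)^2}{d_i^2}\le\frac34\frac{f_i^2}{d_i^2}+\frac94\frac{\kappa^{2/3}}{\ell d_i}.
\]
Recall that $\delta\le d_i$. If $\kappa$ is small, then on $B_{2\ell}(x_i)$,
\begin{align*}
|\nabla\chi_0|^2+|\nabla\chi_i|^2=\frac{4|\nabla f_i|^2}{(1+f_i^2)^2}
&\le\frac34\frac{\chi_0^2}{d_i^2}+\frac{9\kappa^{2/3}}{\ell d_i}(\chi_0^2+\chi_i^2)\\
&\le\frac{13}{16}\frac{\chi_0^2}{d_i^2}+\frac{c_0}2\frac{\chi_i^2}\delta .
\end{align*}
Fix such a $\kappa$. We insert this bound in the identity
\[
\|u\|^2=\|\chi_0u\|^2+\sum_i\|\chi_iu\|^2-\int\Big(|\nabla\chi_0|^2+\sum_i|\nabla\chi_i|^2\Big)u^2,
\]
and apply \eqref{point} to $\chi_0u$ and \eqref{improved} to each $\chi_iu$. This gives, for some $c_1>0$ independent of $\gamma$ and $u$,
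\begin{align}
\|u\|^2&\ge\mu^*\sum_i\|\chi_iu\|_q^2+\frac{c_0}2\sum_i\int\frac{\chi_i^2u^2}\delta+\frac1{14}\|\chi_0u\|^2\nonumber\\
&\ge\mu^*\sum_i\|\chi_iu\|_q^2+c_1\|\chi_0u\|_q^2+c_1\int u^2dx.\label{multi}
\end{align}

\emph{Step 2. Proof of (1).} Choose $\tau\in(0,1/k)$ with $\mu^*(k\tau)^{1-2/q}\le c_1$. By \eqref{balanced}, $\nu_u(\{\chi_i>0\})\le1/k$. Also $\nu_u(\{\chi_0>0\})\le\Theta\le\tau$. By H\"older's inequality,
\[
1=\int u^{q-2}\Big((\chi_0u)^2+\sum_i(\chi_iu)^2\Big)dm\le\tau^{1-2/q}\|\chi_0u\|_q^2+k^{-(1-2/q)}\sum_i\|\chi_iu\|_q^2 .
\]
Together with \eqref{multi}, this yields
\begin{equation}\label{barrier}
\|u\|^2\ge\mu^*k^{1-2/q}+c_1\int u^2dx,
\end{equation}
and (1) follows.

\emph{Step 3. Proof of (2).} Suppose that $\nu_{u_j}$ is balanced at $\gamma_j$ with spread $\tau$, and that $\E(u_j)\to k$. By \eqref{barrier}, $u_j\rightharpoonup0$. Along a subsequence, $\gamma_j\to\gamma$ and $\nu_{u_j}\rightharpoonup\nu$, where $\nu$ is balanced at $\gamma$ with spread $\tau$. By Rellich's theorem $\nu$ is supported on $\partial\Omega$.

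Let $\lambda$ be a weak limit of $|\nabla u_j|^2dx$. Applying \eqref{eps} to $\phi u_j$ gives
\[
\mu^*\Big(\int|\phi|^qd\nu\Big)^{2/q}\le\int\phi^2d\lambda\quad\text{for all smooth }\phi.
\]
By Lions' concentration lemma \cite{Li}, $\nu$ is purely atomic, and its masses $a_l$ satisfy $\mu^*\sum a_l^{2/q}\le\lambda(\overline\Omega)=\mu^*k^{1-2/q}$.

An atom in one of the balls $B_{2\ell}(x_i)$ has mass at most $1/k$, and any other atom has mass at most $\tau<1/k$. So $a_l^{2/q}\ge k^{1-2/q}a_l$ for each $l$. Since $\sum a_l=1$, equality must hold for every $l$. Thus $\nu$ has exactly $k$ atoms. Lemma \ref{rigid} gives $\Theta(\gamma,\nu)=0$, a contradiction.
\end{proof}

\subsection{The min-max argument}

Let $\mathbb S$ be the unit sphere of $W_0^{1,2}(\Omega)$ and $F(u)=\int u_+^qdm$. The functional $F$ is of class $C^2$, and $\E=b^{-1}F^{-2/(q-2)}$ on $\mathbb S\cap\{F>0\}$. Theorem \ref{thm1} follows from the next proposition, whose proof is given afterwards.

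\begin{proposition}\label{minmax}
Let $\theta\in(0,1)$, and let $k$ be a sufficiently large power of $2$. There is a sequence $u_j\in\mathbb S$ such that $\nabla_{\mathbb S}F(u_j)\to0$ and $\E(u_j)$ converges to a number in $(k,k+\theta]$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{thm1}.}
Put $\tilde u_j=F(u_j)^{-1/(q-2)}u_j$. Then $\mathcal R(\tilde u_j)\to0$ and $\|\tilde u_j\|^2=b\,\E(u_j)$. By Proposition \ref{PS}, there are an integer $l$ and a function $u$, either zero or a solution of \eqref{EL}, such that $b^{-1}\|u\|^2+l\in(k,k+\theta]$. Thus the fractional part of $b^{-1}\|u\|^2$ lies in $(0,\theta]$. In particular $u\ne0$. Letting $\theta\to0$, we obtain solutions with infinitely many different energies.
\hfill$\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{minmax}.}
Fix $k=2^p$ for which Proposition \ref{up} holds. Take $\sigma,\tau,c$ from Proposition \ref{low}, with $c<\theta$. Suppose that there is no such sequence. Then $\|\nabla_{\mathbb S}F\|$ is bounded away from zero on $\{k+c/3\le\E\le k+\theta\}$. The truncated gradient flow of $F$ gives a continuous map $\mathcal H:\mathbb S\to\mathbb S$ that does not increase $\E$ and satisfies
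\begin{equation}\label{deform}
\mathcal H(u)=u\ \text{ if }\E(u)\le k+c/3,\qquad\E(\mathcal H(u))<k+c\ \text{ if }\E(u)\le k+\theta .
\end{equation}
We shall contradict the homotopy invariance of the degree mod $2$.

\emph{Step 1. An equivariant homotopy.} Let $\e_0\in(0,\e_k)$ be small, with $C_1k\e_0\le c/3$. For $(\alpha,z)\in Y$ and $\lambda\in[0,1]$, define
\[
\nu^\lambda(\alpha,z)=\nu_u,\qquad\text{where }u=\mathcal H\big(\Phi_{(1-\lambda)\e_0+\lambda\e_k}(\alpha,z)\big).
\]
By Proposition \ref{up}(1) and \eqref{deform}, $\nu^0$ is the measure associated with $\Phi_{\e_0}$ itself. For $\lambda\in[-1,0]$, define
\[
\nu^\lambda(\alpha,z)=(1+\lambda)\nu^0(\alpha,z)-\lambda\sum_j\alpha_j[z_j].
\]
Let $P$ be the orthogonal projection of $\R^k$ onto $V=\{a:\sum a_i=0\}$. On $\Gamma\times Y\times[-1,1]$, consider the continuous map
\[
\mathcal F=\bigg(P\Big(\int\phi_i\,d\nu^\lambda\Big)_i,\ \ \Big(\int\phi_i\,(\zeta-\zeta(x_i))\,d\nu^\lambda\Big)_i,\ \ P\big(\pi(z_j)\big)_j\bigg)
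\]
with values in $V\oplus(\R^n)^k\oplus V^{n-1}$. It vanishes exactly when $\nu^\lambda$ is balanced at $\gamma$ and $(\alpha,z)\in Y_\pi$. The dimension of the target is
\[
(k-1)+kn+(k-1)(n-1)=\dim(\Gamma\times Y^\circ).
\]

Let $G$ be the automorphism group of the rooted binary tree. It has order $2^{k-1}$. An element $g$ sends the children $(v,\pm1)$ of a node $v$ to $(gv,\pm\iota_g(v))$, where $\iota_g(v)$ is a sign. Let $G$ act on $\Gamma$ by $(g\gamma)_{gv}=\iota_g(v)\gamma_v$. Then $x_{gi}(g\gamma)=x_i(\gamma)$. Since the points $x_i(\gamma)$ are distinct, this action is free.

The symmetric group $S_k$ permutes the pairs $(\alpha_j,z_j)$. It acts freely on $Y^\circ$ and leaves $\nu^\lambda$ unchanged. Thus $\mathcal G=G\times S_k$ acts freely on $\Gamma\times Y^\circ$, and $\Theta(\gamma,\nu^\lambda)$ is invariant. The map $\mathcal F$ is equivariant, with $G$ permuting the index $i$ and $S_k$ the index $j$ in the target.

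\emph{Step 2. Location of the zeros.} Set
\begin{align*}
Z&=\{(\gamma,\alpha,z,\lambda)\in\Gamma\times Y\times[-1,1]:\ \mathcal F=0,\ \Theta(\gamma,\nu^\lambda)\le\tau\},\\
\mathcal O&=\{(\gamma,\alpha,z,\lambda)\in\Gamma\times Y^\circ\times[-1,1]:\ \Theta(\gamma,\nu^\lambda)<\tau\}.
\end{align*}
The set $Z$ is compact. We claim that, for small $\e_0$, it is contained in $\mathcal O$ and has no point with $\lambda=1$.

Consider a point of $Z$ with $\lambda\ge0$, and the corresponding function $u$. By Proposition \ref{up}(1) and \eqref{deform}, $\E(u)<k+c$. So $\Theta<\tau$ by Proposition \ref{low}(2). By Proposition \ref{low}(1), $\E(u)\ge k$. Since $\mathcal H$ does not increase $\E$, parts (2) and (3) of Proposition \ref{up} give $(\alpha,z)\in Y^\circ$ and $\lambda\ne1$.

Suppose that the claim fails, with $\lambda\le0$, along a sequence $\e_0\to0$. We may assume that $(\gamma,\alpha,z)\to(\gamma^*,\alpha^*,z^*)$ and $\nu^\lambda\rightharpoonup\nu^*$. Note that $\|\sum\alpha_j^{1/q}u_{z_j,\e_0}\|_q\ge1$. So \eqref{conc} shows that $\nu^*$ is supported on $\{z_1^*,\dots,z_k^*\}$, and that $\nu^*=\sum\alpha_j^*[z_j^*]$ if these points are distinct. The measure $\nu^*$ is balanced at $\gamma^*$ with spread at most $\tau$. By Lemma \ref{rigid}, $\nu^*=\frac1k\sum[x_i(\gamma^*)]$. Hence the $z_j^*$ are distinct, $\alpha_j^*=1/k$, and $\Theta(\gamma^*,\nu^*)=0$. The points of the sequence therefore lie in $\mathcal O$ eventually. This proves the claim.

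\emph{Step 3. The zeros at $\lambda=-1$.} We use the following observation. Let $a_v$ be vectors indexed by the internal nodes. If $\sum_l3^{-l}i_la_{(i_1,\dots,i_{l-1})}$ is independent of $i$, then all $a_v$ vanish. To see this, compare two leaves that differ only in the last place, and then move up the tree.

By Lemma \ref{rigid}, at a point of $Z$ with $\lambda=-1$ we have $\alpha_j=1/k$, and $z$ is a permutation of $(x_i(\gamma))_i$. The last component of $\mathcal F$ vanishes exactly when the first $n-1$ coordinates of \eqref{tree} are independent of $i$. By the observation, this means that $\gamma_v=\pm e_n$ for every $v$. So there are $2^{k-1}k!$ such points, and they form a single $\mathcal G$-orbit.

Near one of them, label the $z$'s so that $z_i$ is close to $x_i$. Then $\phi_i(z_i)=1$ and
\[
\mathcal F=\Big(P\alpha,\ \big(\alpha_i(\zeta(z_i)-\zeta(x_i(\gamma)))\big)_i,\ P(\pi(z_i))_i\Big).
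\]
Let $(\dot\gamma,\dot\alpha,\dot z)$ be in the kernel of the differential. The first component gives $\dot\alpha=0$, and the second gives $\dot z_i=\dot x_i$. The third, with the observation, shows that each $\dot\gamma_v$ is parallel to $e_n$. But $\dot\gamma_v$ is orthogonal to $\gamma_v=\pm e_n$, so $\dot\gamma=0$. Thus these zeros are nondegenerate.

\emph{Step 4. Conclusion.} The quotient $\mathcal O/\mathcal G$ is a manifold whose boundary lies in $\{\lambda=\pm1\}$. The map $\mathcal F$ defines a section of a vector bundle over it, of rank $\dim\mathcal O-1$, and its zero set $Z/\mathcal G$ is compact. The section has one zero at $\lambda=-1$, which is nondegenerate, and none at $\lambda=1$. After a small perturbation near $Z/\mathcal G$ that makes it transversal, its zero set is a compact one-dimensional manifold with an odd number of boundary points. This is impossible.
\hfill$\Box$

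\section{Some examples}

The examples below prove Theorems \ref{thm2} and \ref{thm3}. Both proofs rest on Corollary \ref{closed}.

\medskip

\noindent{\bf Example 1.} A Non-convex Domain: Let $n\ge2$, and let $e=e_{n+1}$ be the north pole of the unit sphere. Choose a smooth function $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put
\[
g_j(x)=\chi\Big(\frac1j\log\frac1{|x-e|}\Big),\qquad f_j(x)=\frac{|x|^2-1}2+(x_1^2-x_2^2)g_j(x),
\]
with $g_j(e)=1$, and let $\Omega_j=\{f_j<0\}$. The function $g_j$ is smooth, its support shrinks to $e$, and $|D^lg_j|\le Cj^{-1}|x-e|^{-l}$ for $l=1,2$. Hence, uniformly,
\[
\nabla f_j=x+o(1),\qquad D^2f_j=I+g_jM+o(1),\qquad M=\mathrm{diag}(2,-2,0,\dots,0).
\]
For large $j$ the domains $\Omega_j$ are smooth and lie in one class $\mathcal A_\rho$, and they converge to $B_1(0)$ in $C^1$. Up to $o(1)$, the second fundamental form of $\partial\Omega_j$ is the restriction of $I+g_jM$ to the tangent plane. Where $g_j\ne0$ this plane is close to $e^\perp$, so the mean curvature tends to $n$ uniformly. At $e\in\partial\Omega_j$ one principal curvature equals $-1$, so $\Omega_j$ is not convex.

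\medskip

\noindent{\bf Proof of Theorem \ref{thm2}.}
We verify (H) for these domains. Let $z_j\in\partial\Omega_j$ and $\e_j\to0$. Along a subsequence, the frames at $z_j$ converge, and $(e-z_j)/\e_j$ converges or tends to infinity. For all $y\in\R^n$, with at most one exception,
\[
\log|\Psi_{z_j}(\e_jy,0)-e|=\log\max\{|z_j-e|,\e_j\}+O(1).
\]
Because of the factor $1/j$ in the definition of $g_j$, a further subsequence of $g_j(\Psi_{z_j}(\e_jy,0))$ converges a.e. to a constant. Thus $D^2\varphi_{z_j}(\e_jy)$ converges a.e. to a constant matrix of trace $n$.

If $\mu(\Omega_j)$ were achieved for infinitely many $j$, then $\mu(B_1(0))$ would be achieved by Corollary \ref{closed}. This contradicts Theorem \ref{known}(2). So for large $j$ the constant $\mu(\Omega_j)$ is not achieved, and it equals $\mu^*$ by the same theorem.
\hfill$\Box$

\medskip

\noindent{\bf Example 2.} The Slab: Let $\beta=1$ and $N=n+1\ge8$, so that $q=2+2/N$ and $s=1+2/N$. We show that
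\begin{equation}\label{slab}
\mu(\R^n\times(-1,1))<\mu^*.
\end{equation}
By \cite{WZ}, an extremal function on the half space is $v=t\,(|y|^2+(1+t)^2)^{-N/2}$. It satisfies $-\Delta v=2Nt^{-s}v^{q-1}$. With $K=\int_{\R^n}(1+|y|^2)^{-N}dy$,
\[
\int_{\R^n}v^2dy=\frac{Kt^2}{(1+t)^{N+1}},\qquad2N\int_{\R^n}t^{-s}v^qdy=\frac{(N+1)Kt}{(1+t)^{N+3}} .
\]
In particular $\|v\|^2=K/(N+2)$. Put $T=4/N$ and $Q=(1+T)^{N+2}$. The fraction of $\|v\|_q^q$ carried by $\{t<T\}$ is
\[
a=1-\frac{1+(N+2)T}Q=1-\frac{5+8/N}Q .
\]
Integration by parts gives
\[
\int_{t<T}|\nabla v|^2=a\|v\|^2+\frac12\frac d{dt}\Big|_{t=T}\int_{\R^n}v^2dy=\Big(a-\frac{4(1-4N^{-2})}Q\Big)\|v\|^2 .
\]
On the slab $S=\R^n\times(-T,T)$ take $u(y,x_{n+1})=v(y,T-|x_{n+1}|)$. This function can be approximated by functions in $C_0^\infty(S)$, and
\[
\frac{J_S[u]}{\mu^*}=(2a)^{\frac1{N+1}}\Big(1-\frac{4(1-4N^{-2})}{aQ}\Big).
\]
The inequality $\log(1+T)\le T/\sqrt{1+T}$ gives
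\[
\log Q\le\frac{4(N+2)}{\sqrt{N(N+4)}}\le\frac{40}{\sqrt{96}}<\log60 .
\]
Hence $a<11/12$ and $aQ<55$. Since $4(1-4N^{-2})\ge15/4$,
\[
\log\frac{J_S[u]}{\mu^*}<\frac19\log\frac{11}6-\frac3{44}<0.0674-0.0681<0 .
\]
By dilation invariance, \eqref{slab} follows.

\medskip

\noindent{\bf Example 3.} Ellipsoids: For $L\ge1$, let $E_L=\{L^{-2}|y|^2+x_{n+1}^2<1\}$. These domains have positive mean curvature and depend continuously on $L$ in $C^2$. The domain $E_1$ is a ball, and $E_L$ increases to the slab as $L\to\infty$.

\medskip

\noindent{\bf Proof of Theorem \ref{thm3}.}
By \eqref{usc} and \eqref{slab}, $\mu(E_L)<\mu^*$ for large $L$. Put
\[
L_*=\inf\{L\ge1:\ \mu(E_L)<\mu^*\},
\]
and choose $L_j\to L_*$ with $\mu(E_{L_j})<\mu^*$. Each $\mu(E_{L_j})$ is achieved, so $\mu(E_{L_*})$ is achieved by Corollary \ref{closed}. In particular $E_{L_*}$ is not a ball, that is, $L_*>1$. For $1\le L<L_*$ we have $\mu(E_L)=\mu^*$. Letting $L$ increase to $L_*$ in \eqref{usc} gives $\mu(E_{L_*})\ge\mu^*$. Therefore $\mu(E_{L_*})=\mu^*$.
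\hfill$\Box$

\begin{remark}\label{rem}
The last proof works for any $n$ and $\beta$, provided that a ball can be joined to a domain with $\mu(\Omega)<\mu^*$ by a $C^2$ continuous path of bounded domains of positive mean curvature. The conjecture of \cite{WZ} fails for every such pair $(n,\beta)$.
\end{remark}

\end{document}
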